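# Edges select the Matérn prior of smoothness one half

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spatial Gaussian priors are routinely fitted to activation images that look nothing like Gaussian fields. We determine what such a fit does when the truth is any fixed bounded function of bounded variation with nonzero jump energy, observed in noise inside a possibly rough voxel mask. Within a nonparametric class of priors with decreasing spectra, the marginal likelihood selects the Matérn spectrum of smoothness $\nu=1/2$, in every dimension $d$. The fitted scale and anisotropy measure the geometry of the jumps. The posterior mean attains the smallest loss in the whole class, with an explicit constant. The total posterior variance matches this loss, yet the standardised voxel errors have limiting variance $1/(d+1)$. Empirical Bayes and fully Bayesian marginals merge at all but a vanishing fraction of voxels. For a smoothly bounded region of constant activation, we also obtain the asymptotic volume of false positives in posterior probability maps.

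**Keywords:** spatial priors, Gaussian Markov random fields, empirical Bayes, bounded variation, fMRI.

## 1 Introduction

Bayesian analysis of functional magnetic resonance imaging (fMRI) data replaces pre-smoothing by a spatial prior whose hyperparameters are learned from the data. The result is usually reported as a posterior probability map (PPM).

Sidén et al. (2021) made this practical for whole-brain Matérn priors by combining the Markov representation of Lindgren et al. (2011) with empirical Bayes (EB). They found that order $\alpha=2$, which in three dimensions means $\nu=1/2$, works best, and that order $\alpha=1$ gives smaller active regions. They conjectured that treating the hyperparameters as point masses hardly affects the posterior of the activations, but could check this only for an intrinsic first-order prior. They left the estimation of $\alpha$ to future work. An explanation of these findings cannot assume that brain activity is drawn from the prior.

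For a deterministic truth, Karvonen (2023) and Petit (2022) relate smoothness estimates from noise-free data to Sobolev regularity. Szabó et al. (2015) prove coverage of inflated EB credible balls in sequence models, and Petrone et al. (2014) study when EB and Bayes merge. Beran and Dümbgen (1998) and Ma et al. (2015) show that a fitted monotone shrinkage rule imitates the best one. Wahba (1983) and Nychka (1988) discuss how posterior variance can match squared error on average. These results do not identify the prior or the constants that arise for images with edges.

For such images, the rate of linear smoothing is known (Arias-Castro and Donoho, 2009; Arias-Castro et al., 2012). In one dimension, van Eeden (1985) found the optimal kernel for densities with jumps. The mechanism behind our results is the law of Porod (1951), by which an interface in three dimensions scatters with intensity of order $|\omega|^{-4}$. Debye et al. (1957) connected this with exponential correlation. Versions for functions of bounded variation are due to Poliakovsky (2018) and Beretti and Gennaioli (2024).

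This paper makes four contributions, all for the finite-dimensional model on the mask. First, we show that the marginal likelihood selects $\nu=1/2$ from a class containing all Matérn orders, and that the selected prior is also optimal for estimation. Second, we find the limiting calibration of the posterior and prove the point-mass conjecture for voxel marginals in this setting. Third, we compute the false positive volume of PPMs. Fourth, we show that first-order priors inflate every posterior variance by a diverging factor.

Section 2 defines the model and priors, and Section 3 analyses the marginal likelihood. Section 4 contains the main results and Section 5 concludes. Three technical lemmas are proved in the supplementary material.

## 2 Model and priors

### 2.1 Measurement model

Let $\Omega\subset\mathbb R^d$ be bounded and open. Assume that the points within distance $r<1$ of $\partial\Omega$ have volume at most $Cr$. The mask $V$ consists of those $i\in\mathbb Z^d$ whose voxel $(i+[0,1)^d)/m$ lies in $\Omega$. It has $N\sim|\Omega|m^d$ voxels, of which $B=O(m^{d-1})$ have a neighbour outside $V$.

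The true image $f:\mathbb R^d\to\mathbb R$ is bounded, has bounded variation, and has compact support in $\Omega$. Let $\mathbf f=(f_i)$ be its vector of voxel averages. We observe

$$\mathbf y=\mathbf f+\sigma\boldsymbol\xi,\qquad \boldsymbol\xi\sim\mathrm N(\mathbf 0,\mathbf I_N),$$

with $\sigma>0$ fixed and known. In fMRI, $\mathbf y$ is the map of least squares coefficients for one regressor.

We write $|\mathbf x|$ for the Euclidean norm and $\|\mathbf x\|^2=m^{-d}|\mathbf x|^2$, with inner product $\langle\cdot,\cdot\rangle$. Limits are taken as $m\to\infty$, and limits of random quantities are in probability. Constants $c,C>0$ do not depend on $m$. Put

$$\varepsilon=(\sigma^2/m^d)^{1/(d+1)},\qquad J=\varepsilon^{-d}.$$

These will be the orders of the bandwidth and of the effective number of parameters. Note that

$$m\varepsilon=(\sigma^2m)^{1/(d+1)}\to\infty,\qquad B/J\le C/(m\varepsilon).\tag{2.1}$$

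### 2.2 Spatial priors

Let $\mathbf G_k$ be the graph Laplacian of $V$ formed from the edges in direction $k$. For $\mathbf H=\operatorname{diag}(h_1,\dots,h_d)$, put $\mathbf L_{\mathbf H}=m^2\sum_kh_k\mathbf G_k$. The anisotropy $\mathbf H$ ranges over a compact set $\mathcal H$ of positive diagonal matrices with determinant one.

A spectrum $s$ defines the prior $\boldsymbol\beta\sim\mathrm N(\mathbf 0,m^ds(\mathbf L_{\mathbf H}))$ for the mean of $\mathbf y$. The posterior is

$$\boldsymbol\beta\mid\mathbf y\sim\mathrm N(\mathbf W\mathbf y,\sigma^2\mathbf W),\qquad \mathbf W=w(\mathbf L_{\mathbf H}),\qquad w=\frac{s}{s+\varepsilon^{d+1}}.$$

Let $\mathcal P$ be the class of all pairs $\theta=(w,\mathbf H)$ with $\mathbf H\in\mathcal H$ and $w:[0,\infty)\to[0,1]$ nonincreasing and $m^3$-Lipschitz. The Lipschitz condition is used only for uniformity in $\mathbf H$. The class includes squared exponential priors and Gaussian pre-smoothing. We describe $w$ through the rescaled filter

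$$g(u)=w(u^2/\varepsilon^2).$$

The *Matérn priors* are $s(\lambda)=\tau^{-2}(\kappa^2+\lambda)^{-\alpha}$, with $\tau>0$, $\kappa\ge1/m$ and $0<\alpha\le\bar\alpha$, where $\bar\alpha\ge(d+1)/2$ is any fixed number. Their smoothness is $\nu=\alpha-d/2$. They belong to $\mathcal P$ for large $m$, because $|w'|\le\alpha/(4\kappa^2)$, and they satisfy

$$\frac{g(u)}{1-g(u)}=\tau^{-2}\varepsilon^{2\alpha-d-1}(\varepsilon^2\kappa^2+u^2)^{-\alpha}.\tag{2.2}$$

For $\alpha\in\{1,2\}$ they include the priors M(1), M(2) and A-M(2) of Sidén et al. (2021), in physical units.

### 2.3 Jump energy and anisotropy

Let $\Gamma$ be the jump set of $f$, with jump size $[f]$, unit normal $\mathbf n$ and surface measure $dS$. Define

$$P(\mathbf H)=\int_\Gamma[f]^2\sqrt{\mathbf n^T\mathbf H\mathbf n}\;dS,\qquad P_*=\min_{\mathbf H\in\mathcal H}P(\mathbf H),$$

and let $\mathbf H_*$ be a minimiser. **We assume throughout that $P_*>0$.** No smoothness of $\Gamma$ is required.

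For an indicator function, $P(\mathbf H)$ is the area of $\mathbf H^{-1/2}\Gamma$. Thus $\mathbf H_*$ gives the minimal surface area position of Petty (1961), restricted to $\mathcal H$.

With $a=|\Omega|\,|\mathbb S^{d-1}|/(2\pi)^d$, put

$$u_*=\Big(\frac{P_*}{\pi a}\Big)^{1/(d+1)},\qquad g_*(u)=\frac1{1+(u/u_*)^{d+1}},\qquad R_*=\frac{\pi a\,u_*^d}{(d+1)\sin\{\pi/(d+1)\}}.$$

The *reference prior* $\theta_*$ is the Matérn prior with $\alpha=(d+1)/2$, $\tau^{-2}=u_*^{d+1}$, $\kappa=1$ and $\mathbf H=\mathbf H_*$. Any other fixed $\kappa$ would do. We denote its smoothing matrix by $\mathbf W_*$.

### 2.4 Hyperparameter inference

A *fitted prior* is any $\hat\theta\in\mathcal P$ with

$$\log p(\mathbf y\mid\hat\theta)\ge\log p(\mathbf y\mid\theta_*)-o_P(J).$$

This covers maximum marginal likelihood over any family containing $\theta_*$, including all of $\mathcal P$. It also covers the posterior mode under a bounded hyperprior density that is positive at $\theta_*$.

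For fully Bayesian inference we use a distribution $\Pi$ on the Matérn parameters. We assume that it gives mass at least $m^{-C}$ to the parameters within distance $1/m$ of $\theta_*$. A density bounded below near $\theta_*$ suffices, whether $\alpha$ is continuous or has an atom at $(d+1)/2$.

## 3 Analysis of the marginal likelihood

Define the normalised deviance and loss by

$$\mathcal D(\theta)=\frac{-\log\det(\mathbf I-\mathbf W)+\sigma^{-2}\mathbf y^T(\mathbf I-\mathbf W)\mathbf y-|\boldsymbol\xi|^2}{J},\qquad \mathcal L(\theta)=\frac{\|\mathbf W\mathbf y-\mathbf f\|^2}{\varepsilon}.$$

Then $p(\mathbf y\mid\theta)\propto e^{-J\mathcal D(\theta)/2}$, with $\mathcal D=\infty$ if $w(0)=1$.

Let $(\lambda_j,\mathbf e_j)$ be the eigenpairs of $\mathbf L_{\mathbf H}$, in increasing order and orthonormal for $\langle\cdot,\cdot\rangle$. Put $u_j=\varepsilon\sqrt{\lambda_j}$ and

$$\mathcal N_m=J^{-1}\sum_j\delta_{u_j},\qquad \mathcal E_m=\varepsilon^{-1}\sum_j\langle\mathbf f,\mathbf e_j\rangle^2\delta_{u_j}.$$

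With $\varphi(x)=-\log(1-x)-x\ge x^2/2$, the expectations of $\mathcal D$ and $\mathcal L$ are

$$\bar{\mathcal D}=\int\varphi(g)\,d\mathcal N_m+\int(1-g)\,d\mathcal E_m,\qquad \bar{\mathcal L}=\int g^2\,d\mathcal N_m+\int(1-g)^2\,d\mathcal E_m.\tag{3.1}$$

Each integrand of $\bar{\mathcal L}$ is at most twice the corresponding integrand of $\bar{\mathcal D}$.

### 3.1 Spectral limits

The first lemma adds a discretisation bound to the known jump formula (compare Poliakovsky, 2018).

**Lemma 3.1.** *Let $\Delta(z)=\int\{f(x+z)-f(x)\}^2dx$. Then $\Delta(z)\le C|z|$, and*

$$\Delta(\varepsilon z)/\varepsilon\to\int_\Gamma[f]^2|z\cdot\mathbf n|\,dS$$

*locally uniformly in $z$. With $\mathbf f$ regarded as a function on $\mathbb Z^d$, every $k\in\mathbb Z^d$ satisfies*

$$0\le\Delta(k/m)-\|\mathbf f_{\cdot+k}-\mathbf f\|^2\le C/m.$$

Define measures on $(0,\infty)$ by

$$d\mathcal N=a\,u^{d-1}du,\qquad d\mathcal E_{\mathbf H}=\pi^{-1}P(\mathbf H)\,u^{-2}du.$$

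**Proposition 3.2.** *For large $m$, all $\mathbf H\in\mathcal H$ and all $u>0$,*

$$\mathcal N_m[0,u]\le Cu^d+\frac{C}{m\varepsilon},\qquad \mathcal E_m(u,\infty)\le\frac Cu,\qquad \mathcal E_m[0,\infty)\le\frac C\varepsilon.\tag{3.2}$$

*If $\mathbf H_m\to\mathbf H$, then $\mathcal N_m[0,u]\to\mathcal N(0,u]$ and $\mathcal E_m(u,\infty)\to\mathcal E_{\mathbf H}(u,\infty)$.*

*Proof.* We use the heat trace, as in Kac (1966), and the heat content, as in Miranda et al. (2007). Write $\mathbf L=\mathbf L_{\mathbf H_m}$. Let $X_t$ be the random walk on $\mathbb Z^d$ that jumps to each neighbour in direction $k$ at rate $m^2h_k$, and let $p_t$ be its kernel. The Fourier transform of $p_t$ is $\exp\{-4m^2t\sum_kh_k\sin^2(\omega_k/2)\}$. Hence, for fixed $r>0$,

$$p_t(i)\le p_t(0)\le C(m^2t)^{-d/2},\qquad J^{-1}Np_{r\varepsilon^2}(0)\to\frac{|\Omega|}{(4\pi r)^{d/2}}=\int e^{-ru^2}d\mathcal N.\tag{3.3}$$

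Also, $X_{r\varepsilon^2}/(m\varepsilon)$ converges in law to $\mathrm N(\mathbf 0,2r\mathbf H)$ and has bounded second moment. By Doob's inequality, a walk started in a fixed compact subset of $\Omega$ leaves $V$ before time $t$ with probability at most $Ct$. Until then it can be coupled exactly with the walk generated by $-\mathbf L$.

*Eigenvalues.* Let $-\mathbf L^0$ generate the walk killed on leaving $V$. Then $(e^{-t\mathbf L^0})_{ii}\le p_t(0)$. Splitting a closed path at time $t/2$ and reversing time shows that the deficit is at most

$$2p_{t/2}(0)\Pr\nolimits_i(\text{exit before }t/2).$$

Exhausting $\Omega$ by compact sets gives

$$J^{-1}\operatorname{tr}e^{-r\varepsilon^2\mathbf L^0}\to\int e^{-ru^2}d\mathcal N.\tag{3.4}$$

The continuity theorem for Laplace transforms (Feller, 1971, Section XIII.1) gives the claimed limit for the counting function of $\mathbf L^0$. That function is at most $e\operatorname{tr}e^{-\varepsilon^2\mathbf L^0/u^2}\le CJu^d$ at $u^2/\varepsilon^2$.

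The matrix $\mathbf L^0-\mathbf L$ is nonnegative definite with rank at most $B$. The two counting functions therefore differ by at most $B$, as do the two heat traces. Now use (2.1).

*Signal.* The coupling and the compact support of $f$ give

$$\langle\mathbf f,(\mathbf I-e^{-t\mathbf L})\mathbf f\rangle=\tfrac12\mathrm E\|\mathbf f_{\cdot+X_t}-\mathbf f\|^2+O(t).$$

The left side is at most $C\sqrt t$, by Lemma 3.1 if $t\le1$ and trivially otherwise. Thus $\int(1-e^{-ru^2})d\mathcal E_m\le C\sqrt r$ for all $r$, which gives the tail bound in (3.2). The total mass of $\mathcal E_m$ is $\|\mathbf f\|^2/\varepsilon$.

Since $1/m=o(\varepsilon)$, Lemma 3.1 also gives, with $Z\sim\mathrm N(\mathbf 0,2r\mathbf H)$,

$$\int(1-e^{-ru^2})\,d\mathcal E_m\to\frac12\int_\Gamma[f]^2\,\mathrm E|Z\cdot\mathbf n|\,dS=P(\mathbf H)\sqrt{r/\pi}=\int(1-e^{-ru^2})\,d\mathcal E_{\mathbf H}.$$

The left side is $r$ times the Laplace transform of the monotone function $x\mapsto\mathcal E_m(\sqrt x,\infty)$. The continuity theorem gives convergence of its primitives. Monotonicity then gives pointwise convergence. ∎

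By (2.1), the boundary voxels are too few to affect the limit. This is why the mask may be rough.

### 3.2 The limiting optimisation problem

Put $\mathcal D_*=(1+1/d)R_*$. Call a deterministic sequence $\theta_m\in\mathcal P$ *minimising* if $\bar{\mathcal D}(\theta_m)\to\mathcal D_*$. Statements about sequences also apply to subsequences.

**Proposition 3.3.**

*(a) Every sequence in $\mathcal P$ has $\liminf\bar{\mathcal D}\ge\mathcal D_*$ and $\liminf\bar{\mathcal L}\ge R_*$.*

*(b) A minimising sequence has $\sup_u|g_m-g_*|\to0$, $P(\mathbf H_m)\to P_*$ and $\bar{\mathcal L}\to R_*$. If it consists of Matérn priors, then*

$$\alpha_m\to\frac{d+1}2,\qquad\varepsilon\kappa_m\to0,\qquad\tau_m^{-2}\varepsilon^{2\alpha_m-d-1}\to u_*^{d+1}.\tag{3.5}$$

*(c) A Matérn sequence is minimising if $\kappa_m$ is bounded and its other parameters are within $1/m$ of those of $\theta_*$.*

*Proof.* (a) By compactness and Helly's theorem, pass to a subsequence with $\mathbf H_m\to\mathbf H$ and $g_m\to g$ pointwise. Monotonicity gives $g_m(u_m)\to g(u)$ whenever $u_m\to u$ and $g$ is continuous at $u$. The limiting measures have no atoms. Therefore, for bounded continuous $F$ and $0<\delta<1$,

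$$\int_{[\delta,1/\delta]}F(u,g_m(u))\,d\mathcal N_m\to\int_{[\delta,1/\delta]}F(u,g(u))\,d\mathcal N,\tag{3.6}$$

and likewise for $\mathcal E_m$. Put $b=P(\mathbf H)/\pi$. Truncating $\varphi$ and letting $\delta\to0$ gives

$$\liminf\bar{\mathcal D}\ge\int_0^\infty\{a\varphi(g)u^{d-1}+b(1-g)u^{-2}\}\,du,$$

$$\liminf\bar{\mathcal L}\ge\int_0^\infty\{ag^2u^{d-1}+b(1-g)^2u^{-2}\}\,du.$$

Both integrands are strictly convex in $g(u)$. Since $\varphi'(x)=x/(1-x)$, they have the same unique minimiser, given by

$$\frac{g}{1-g}=\frac{b}{a\,u^{d+1}}.$$

The two minimum values are proportional to $P(\mathbf H)^{d/(d+1)}$. When $P(\mathbf H)=P_*$, integration by parts and the beta integral show that they are

$$\int\log\{1+(u_*/u)^{d+1}\}\,d\mathcal N=\mathcal D_*,\qquad\int g_*\,d\mathcal N=R_*.$$

For later use, the beta integral also gives

$$\int g_*^2\,d\mathcal N=\frac{R_*}{d+1}.\tag{3.7}$$

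(b) Every subsequential limit must have $P(\mathbf H)=P_*$ and $g=g_*$. The convergence is uniform because the $g_m$ are monotone and $g_*$ decreases continuously from one to zero.

By (3.6), the contribution of $[\delta,1/\delta]$ to $\bar{\mathcal D}$ has a limit that tends to $\mathcal D_*$ as $\delta\to0$. The contribution of its complement therefore vanishes as $m\to\infty$ and then $\delta\to0$. The same holds for $\bar{\mathcal L}$ by (3.1), so (3.6) gives $\bar{\mathcal L}\to R_*$.

In the Matérn case, write $k_m=\varepsilon^2\kappa_m^2$. By (2.2),

$$\Big(\frac{k_m+1}{k_m+u^2}\Big)^{\alpha_m}\to u^{-d-1}\quad\text{for every }u>0.$$

If $k_m$ stayed away from zero along a subsequence, the left side would be bounded uniformly in $u$. Hence $k_m\to0$, and (3.5) follows.

(c) Here $\varepsilon^{2\alpha_m-d-1}\to1$, so $g_m\to g_*$. For large $m$, (2.2) gives $\varphi(g_m)\le Cu^{-d-1}$ when $u\ge1$, and

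$$\varphi(g_m)\le C\log\frac1{m^{-2}+u},\qquad1-g_m\le C(\varepsilon+u)^{3/2}\qquad\text{when }u\le\tfrac12.$$

Integrate these bounds by parts against (3.2). The complement of $[\delta,1/\delta]$ contributes at most $C\sqrt\delta+o(1)$ to $\bar{\mathcal D}$. Now apply (3.6). ∎

### 3.3 Noise and local structure

**Lemma 3.4.** *With probability tending to one, simultaneously for all $\theta\in\mathcal P$,*

$$|\mathcal D-\bar{\mathcal D}|+|\mathcal L-\bar{\mathcal L}|\le CJ^{-1/2}(\log m)^2(1+\bar{\mathcal L}).$$

*The common log-determinant is cancelled in the first difference. Moreover, for all Matérn priors with $\tau,\kappa\in[1/m,m]$,*

$$|(\mathbf W-\mathbf W_*)\boldsymbol\xi|\le\|\mathbf W-\mathbf W_*\|_F+C\sqrt{\log m}.$$

To study individual voxels, we compare $\mathbf W$ with a convolution. Let $q(u)=\sum_{k=1}^Kb_ke^{-ku^2}$, with real coefficients summing to one. Define

$$(\mathbf S_q)_{ij}=\sum_kb_k\,p_{k\varepsilon^2}(i-j),\qquad i,j\in V,$$

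where $p_t$ is the kernel for $\mathbf H_*$. Put

$$e(q)=\int|g_*-q|\,d\mathcal N+\int(g_*-q)^2\,d(\mathcal N+\mathcal E_{\mathbf H_*}),$$

$$\varrho(\mathbf A)=J^{-1}\sum_i|A_{ii}|+J^{-1}\|\mathbf A\|_F^2+\varepsilon^{-1}\|\mathbf A\mathbf f\|^2.$$

**Lemma 3.5.** *Suppose $\mathbf H_*$ is unique. Then $\inf_qe(q)=0$. For each $q$, we have $J^{-1}\|\mathbf S_q\|_F^2\to\int q^2d\mathcal N$, and every minimising Matérn sequence satisfies*

$$\limsup\varrho(\mathbf W_m-\mathbf S_q)\le e(q).$$

*Consequently $\varrho(\mathbf W_m-\mathbf W_*)\to0$.*

## 4 Results

### 4.1 The selected prior and its loss

**Theorem 4.1.**

*(i) For each $\eta>0$ there is $c>0$ such that, with probability tending to one,*

$$p(\mathbf y\mid\theta)\le e^{-cJ}p(\mathbf y\mid\theta_*)$$

*for all $\theta\in\mathcal P$ with $\sup_u|g-g_*|+P(\mathbf H)-P_*>\eta$.*

*(ii) Every fitted prior has $\sup_u|\hat g-g_*|\to0$ and $P(\hat{\mathbf H})\to P_*$. A fitted Matérn prior satisfies (3.5). In particular, $\hat\nu\to1/2$.*

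*(iii) Every fitted prior attains the oracle loss:*

$$\frac{\|\hat{\mathbf W}\mathbf y-\mathbf f\|^2}{\varepsilon}\to R_*,\qquad\inf_{\theta\in\mathcal P}\frac{\|\mathbf W\mathbf y-\mathbf f\|^2}{\varepsilon}\to R_*.$$

*Proof.* On the event of Lemma 3.4, uniformly on $\mathcal P$,

$$\mathcal D=\{1+o(1)\}\bar{\mathcal D}+o(1),\qquad\mathcal L=\{1+o(1)\}\bar{\mathcal L}+o(1).\tag{4.1}$$

Proposition 3.3(c) gives $\mathcal D(\theta_*)\to\mathcal D_*$. By Proposition 3.3(a,b), there is $c>0$ such that the priors in (i) have $\bar{\mathcal D}\ge\mathcal D_*+3c$ for large $m$. This proves (i).

A fitted prior has $\bar{\mathcal D}(\hat\theta)\le\mathcal D_*+o_P(1)$. Hence, if $\eta_m\to0$ slowly enough, it lies with probability tending to one in

$$\Theta_m=\{\theta\in\mathcal P:\bar{\mathcal D}(\theta)\le\mathcal D_*+\eta_m\}.$$

Every sequence chosen from these sets is minimising, so Proposition 3.3(b) holds uniformly on them. With (4.1), this gives (ii) and the first limit in (iii). Proposition 3.3(a) and (4.1) give the matching lower bound for the infimum. ∎

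The infimum in (iii) may use both the true image and the realised noise.

In three dimensions the selected order is $\alpha=2$. If $\alpha$ is restricted to integers, then $\hat\alpha=2$ with probability tending to one, and $\hat\tau^{-2}\to2\pi P_*/|\Omega|$. In terms of the Matérn variance $\sigma_M^2=1/(8\pi\kappa\tau^2)$ and range $\rho=2/\kappa$,

$$\frac{\hat\sigma_M^2}{\hat\rho}\to\frac{P_*}{8|\Omega|}.$$

The fitted ratio thus measures jump energy per unit volume. By Proposition 3.3(c), the range alone is not determined at this order.

### 4.2 Posterior uncertainty and comparison with full Bayes

Write $\mu_i=(\hat{\mathbf W}\mathbf y)_i$ and $v_i=\sigma^2\hat W_{ii}$ for the EB posterior mean and variance. Put $v=\varepsilon R_*/|\Omega|$.

**Theorem 4.2.** *Suppose $\mathbf H_*$ is unique and $\hat\theta$ is a fitted Matérn prior.*

*(i) The posterior variances satisfy*

$$\frac1N\sum_i\Big|\frac{v_i}v-1\Big|\to0,\qquad\frac{\sum_iv_i}{\sum_i(\mu_i-f_i)^2}\to1.$$

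*(ii) The empirical distribution of $(\mu_i-f_i)/\sqrt{v_i}$, $i\in V$, converges weakly to $\mathrm N\{0,1/(d+1)\}$.*

*(iii) The fully Bayesian marginals under $\Pi$ satisfy*

$$\frac1N\sum_i d_{\mathrm{TV}}\{p(\beta_i\mid\mathbf y),\,p(\beta_i\mid\mathbf y,\hat\theta)\}\to0.$$

*Proof.* (i) We have $\sigma^2J/(Nv)\to1/R_*$. By (3.3), the common diagonal entry of $\sigma^2\mathbf S_q/v$ tends to $R_*^{-1}\int q\,d\mathcal N$, which is within $e(q)/R_*$ of one. By (3.5), the Matérn priors in $\Theta_m$ eventually have $\tau,\kappa\in[1/m,m]$. Lemmas 3.4 and 3.5 therefore give, uniformly over these priors,

$$\frac1N\sum_i\Big|\frac{\sigma^2W_{ii}}v-1\Big|\to0,\qquad\frac{|\mathbf W\mathbf y-\mathbf W_*\mathbf y|^2}{Nv}\to0.\tag{4.2}$$

Together with Theorem 4.1(iii), this proves (i).

(ii) By (i), we may replace $v_i$ by $v$. Fix $q$ and write

$$\boldsymbol\mu-\mathbf f=\sigma\mathbf S_q\boldsymbol\xi+(\mathbf S_q\mathbf f-\mathbf f)+(\mathbf W_*-\mathbf S_q)\mathbf y+(\hat{\mathbf W}-\mathbf W_*)\mathbf y.\tag{4.3}$$

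The last term has squared norm $o_P(\varepsilon)$ by (4.2). The third has expected squared norm at most $\{e(q)+o(1)\}\varepsilon$ by Lemma 3.5.

Bounded variation gives $\int|f(x+z)-f(x)|dx\le C|z|$. The mean absolute entry of the second term is therefore $O(\varepsilon)=o(\sqrt v)$.

It remains to treat the Gaussian vector $\mathbf S_q\boldsymbol\xi$. Its variances $t_i$ are at most $\bar t=\sum_{k,l}b_kb_l\,p_{(k+l)\varepsilon^2}(0)$. By Lemma 3.5 and (3.3), both $J^{-1}\sum_it_i$ and $J^{-1}N\bar t$ tend to $\int q^2d\mathcal N$. Hence

$$\frac1N\sum_i\Big|\frac{\sigma^2t_i}v-\frac1{R_*}\int q^2d\mathcal N\Big|\to0.$$

Let $\psi$ be bounded and Lipschitz. The operator norm of $\mathbf S_q$ is bounded, so the Gaussian Poincaré inequality shows that

$$\frac1N\sum_i\psi\{\sigma(\mathbf S_q\boldsymbol\xi)_i/\sqrt v\}$$

has variance $O\{1/(Nv)\}=O(1/J)$. The empirical distribution of the first term in (4.3), divided by $\sqrt v$, thus converges to $\mathrm N(0,R_*^{-1}\int q^2d\mathcal N)$. Let $e(q)\to0$ and use (3.7).

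(iii) By (4.1), Proposition 3.3(c) and the mass condition on $\Pi$, for each $\eta>0$,

$$\Pi(\bar{\mathcal D}>\mathcal D_*+3\eta\mid\mathbf y)\le m^Ce^{-\eta J}$$

with probability tending to one. So $\Pi(\Theta_m\mid\mathbf y)\to1$ if $\eta_m\to0$ slowly enough.

Now use the inequality

$$d_{\mathrm{TV}}\{\mathrm N(x',v'),\mathrm N(x,v)\}\le|x'-x|/\sqrt v+C|v'/v-1|.$$

By (4.2), the marginals under any Matérn prior in $\Theta_m$ are within $o_P(1)$ of $\mathrm N\{(\mathbf W_*\mathbf y)_i,v\}$, on average over $i$ and uniformly in the prior. This applies to $\hat\theta$. By convexity of total variation, it also applies to the posterior mixture. ∎

In three dimensions, nominal 95% intervals therefore cover the truth at a limiting 99.99% of voxels. The total posterior variance is nevertheless correct, because three quarters of the squared error is carried by a vanishing fraction of voxels.

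### 4.3 False positives in PPMs

Let $d=3$, $\mathcal H=\{\mathbf I\}$ and $f=f_0\mathbf 1_A$, where $f_0>0$ and $A$ has a $C^2$ boundary of area $|\partial A|$. For a fitted Matérn prior and an activity threshold $0<\gamma<f_0$, consider the map

$$M=\{i:\Pr(\beta_i>\gamma\mid\mathbf y,\hat\theta)\ge\pi_m\},\qquad\tfrac12\le\pi_m\le1-m^{-C}.$$

The cutoff $\pi_m$ may depend on the data. By the Bonferroni inequality, this includes the joint PPMs obtained from the one-parameter family of Bolin and Lindgren (2015).

**Theorem 4.3.** *The volume of falsely declared voxels satisfies*

$$\frac{m^{-3}\#\{i\in M:f_i\le\gamma\}}{\varepsilon}\to\frac{\sqrt2\,|\partial A|}{u_*}\operatorname{Leb}\Big\{t>0:e^{-t}\cos t>\frac{2\gamma}{f_0}\Big\}.$$

*The posterior expectation of this volume, $m^{-3}\sum_{i\in M}\Pr(\beta_i\le\gamma\mid\mathbf y,\hat\theta)$, is $o_P(\varepsilon)$.*

*Proof.* Let $\varepsilon t_i$ be the signed distance from $i/m$ to $\partial A$, positive outside $A$. The response of a filter $q$ to a planar edge is

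$$\Psi_q(t)=\frac12-\frac1\pi\int_0^\infty q(u)\frac{\sin(ut)}u\,du.$$

Write $\Psi=\Psi_{g_*}$. In one dimension $g_*$ is the Fourier transform of the spline kernel of Silverman (1984), and integration gives

$$\Psi(t)=\tfrac12e^{-u_*t/\sqrt2}\cos(u_*t/\sqrt2)\quad(t\ge0),\qquad\Psi(-t)=1-\Psi(t).$$

We claim that, for each $\delta>0$, the voxels with $|\mu_i-f_0\Psi(t_i)|>\delta$ have volume $o_P(\varepsilon)$. Call these voxels exceptional.

To prove the claim, fix $q$ and use (4.3). Splitting the integral at $u=1$ gives $\sup|\Psi_q-\Psi|\le C\{e(q)^{1/2}+e(q)\}$. Along subsequences, the sets $(A-i/m)/\varepsilon$ converge locally to a half-space, the empty set or $\mathbb R^3$. The central limit theorem for $X_t$ therefore gives

$$\max_i|(\mathbf S_q\mathbf f)_i-f_0\Psi_q(t_i)|\to0.$$

The entries of $\mathbf S_q\boldsymbol\xi$ have variance $O(\varepsilon)$, so their maximum absolute value tends to zero. The last two terms of (4.3) are controlled by Markov's inequality and the norm bounds given after that equation. Letting $e(q)\to0$ proves the claim.

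Next, let $U\subset\Omega$ be a compact neighbourhood of $\bar A$. By (2.2) and (3.5), $\hat g(u)\le C(1+u^2)^{-7/4}$ with probability tending to one. For voxels in $U$, the coupling in Proposition 3.2 gives $(e^{-t\mathbf L})_{ii}\le p_t(0)+Ct$. Hence

$$v_i\le C\int_0^\infty r^{3/4}e^{-r}\{p_{r\varepsilon^2}(0)+r\varepsilon^2\}\,dr\le C\varepsilon.$$

Take $\delta$ small and consider a voxel that is not exceptional. If $f_0\Psi(t_i)<\gamma-2\delta$, it is not in $M$. If $f_0\Psi(t_i)>\gamma+2\delta$, then for large $m$ it lies in $U$. Its posterior error probability is then at most $e^{-c\delta^2/\varepsilon}$, so it is in $M$.

The set $\{t:|f_0\Psi(t)-\gamma|\le2\delta\}$ is bounded, and its length tends to zero with $\delta$. For a bounded interval $I$, the voxels with $t_i\in I$ have volume $\varepsilon|\partial A|\,|I|+o(\varepsilon)$. Voxels meeting $\partial A$ have volume $O(1/m)=o(\varepsilon)$. Both assertions follow as $\delta\to0$. ∎

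The limit is positive exactly when $\gamma<f_0/2$. A threshold below half the activation height thus produces a shell of false positives that is much larger than the posterior expects. Passing from marginal to joint PPMs does not change its leading volume.

### 4.4 First-order priors

**Proposition 4.4.** *Let $d=3$. Suppose $\hat\theta$ maximises the log marginal likelihood over Matérn priors with $\alpha=1$, up to an error $O(J)$. Then $\|\boldsymbol\mu-\mathbf f\|^2=O_P(\varepsilon)$, but with probability tending to one*

$$\min_iv_i\ge cN^{1/12}\,v.$$

*Proof.* The choice $\kappa=1$, $\tau^{-2}=\varepsilon^2$ has $g/(1-g)=(\varepsilon^2+u^2)^{-1}$. It satisfies the bounds in the proof of Proposition 3.3(c), so its $\bar{\mathcal D}$ is bounded. By (4.1), $\bar{\mathcal D}(\hat\theta)\le C$ with probability tending to one. This bounds the loss.

For fixed $\delta$ and large $m$, Proposition 3.2 then gives

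$$C\ge\int(1-\hat g)\,d\mathcal E_m\ge\{1-\hat g(\delta)\}\frac{P_*}{2\pi\delta}.$$

Choose $\delta$ small enough to force $\hat g(\delta)\ge1/2$. By (2.2), $\hat g/(1-\hat g)\ge\delta^2/u^2$ for $u\ge\delta$. Every $u_j$ is at most $Cm\varepsilon$, so every eigenvalue of $\hat{\mathbf W}$ is at least $c(m\varepsilon)^{-2}$. Finally, $\sigma^2(m\varepsilon)^{-2}=\varepsilon\cdot m\varepsilon$, and $m\varepsilon$ is of order $N^{1/12}$. ∎

A first-order prior therefore estimates the image at the same rate as a second-order prior, but overstates the uncertainty at every voxel. This is a mechanism for the smaller active regions observed by Sidén et al. (2021).

## 5 Conclusions and directions for future research

When an image has edges, the second-order Matérn prior in three dimensions is singled out by both the marginal likelihood and the squared error. This holds without any Gaussian assumption on the image or regularity of its edges. EB then reproduces almost all fully Bayesian voxel marginals. Its intervals are conservative at most voxels, but PPMs with low thresholds are overconfident near edges.

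The results have limits. They are asymptotic, and the error terms in the proofs decay slowly. The noise is independent with constant known variance, and the activation stays away from the mask boundary. Optimality is within $\mathcal P$: nonlinear methods that locate the edges can attain faster rates (Korostelev and Tsybakov, 1993).

The most useful extensions would be to noise that varies or is correlated in space, and to activations that reach the mask boundary. The proofs here do not cover these cases.

## Supplementary material

### S1 Proof of Lemma 3.1

The bound $\Delta(z)\le C|z|$ follows from boundedness of $f$ and $\int|f(x+z)-f(x)|dx\le C|z|$.

Fix a unit vector $z$. We use the following facts from the slicing theory of Ambrosio et al. (2000, Section 3.11). The restriction of $f$ to almost every line parallel to $z$ has bounded variation. These variations are integrable over the lines. The integral over the lines of the sum of squared jumps equals $\int_\Gamma[f]^2|z\cdot\mathbf n|\,dS$.

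For one such restriction $h$, with derivative measure $Dh$,

$$\frac1t\int\{h(x+t)-h(x)\}^2dx=\iint\Big(1-\frac{|x-x'|}t\Big)_+Dh(dx)\,Dh(dx').$$

As $t\downarrow0$, this tends to $\sum_xDh(\{x\})^2$. It is bounded by $2\|f\|_\infty|Dh|(\mathbb R)$, so dominated convergence gives the limit for each $z$. The convergence is locally uniform because

$$\big|\sqrt{\Delta(z)}-\sqrt{\Delta(z')}\big|\le\sqrt{\Delta(z-z')}\le C|z-z'|^{1/2}.$$

Let $T$ be the orthogonal projection onto functions that are constant on voxels. Then

$$\|f-Tf\|_{L^2}^2\le\frac{m^d}2\int_{|z|_\infty\le1/m}\Delta(z)\,dz\le\frac Cm.$$

Since $T$ commutes with translation by $k/m$, Pythagoras' theorem places $\Delta(k/m)-\|\mathbf f_{\cdot+k}-\mathbf f\|^2$ between zero and $4\|f-Tf\|_{L^2}^2$. ∎

### S2 Proof of Lemma 3.4

First restrict $\mathbf H$ to an $m^{-A}$-net of $\mathcal H$, with $A$ a large constant. For each such $\mathbf H$, let $\xi_j$ and $z_j$ be the Euclidean coordinates of $\boldsymbol\xi$ and $\mathbf f/\sigma$ in the ordered eigenbasis. Write $w_j=w(\lambda_j)$. Then

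$$J(\mathcal D-\bar{\mathcal D})=2\sum_j(1-w_j)z_j\xi_j-\sum_jw_j(\xi_j^2-1),$$

$$J(\mathcal L-\bar{\mathcal L})=\sum_jw_j^2(\xi_j^2-1)-2\sum_j\{(1-w_j)-(1-w_j)^2\}z_j\xi_j.$$

Apply Gaussian and chi-squared tail bounds and a union bound. With probability tending to one, $|\boldsymbol\xi|^2\le2N$ and, for every net point and every $k$,

$$\Big|\sum_{j\le k}(\xi_j^2-1)\Big|\le\ell\sqrt k,\qquad\Big|\sum_{j\ge k}z_j\xi_j\Big|\le\ell\Big(\sum_{j\ge k}z_j^2\Big)^{1/2},\qquad\ell=C\log m.$$

For nonincreasing $x_j\in[0,1]$, summation by parts gives

$$\Big|\sum_jx_j(\xi_j^2-1)\Big|\le\ell\sum_j\frac{x_j}{\sqrt j}\le\ell\sqrt{1+\log N}\Big(\sum_jx_j^2\Big)^{1/2}.$$

For nondecreasing $x_j\in[0,1]$, put $S^2=\sum_jx_j^2z_j^2$. Integration over level sets gives

$$\Big|\sum_jx_jz_j\xi_j\Big|\le\ell\int_0^1\Big(\sum_{x_j>t}z_j^2\Big)^{1/2}dt\le\ell\int_0^1\min(|\mathbf z|,S/t)\,dt\le C\ell(1+S\log m),$$

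because $|\mathbf z|^2\le Cm^d$. Apply the first bound to $w$ and $w^2$, and the second to $1-w$ and $(1-w)^2$. Both differences are then at most $C(\log m)^2\{1+(J\bar{\mathcal L})^{1/2}\}$ in absolute value. This proves the first assertion on the net.

For symmetric matrices $\mathbf A,\mathbf A'$, expansion in the two eigenbases gives

$$\|w(\mathbf A)-w(\mathbf A')\|_F\le\operatorname{Lip}(w)\|\mathbf A-\mathbf A'\|_F.$$

Moving $\mathbf H$ to its nearest net point therefore changes $\mathbf W$ by at most $Cm^{5+d/2-A}$. For $A$ large, this changes the two differences and $J\bar{\mathcal L}$ by at most one. The first assertion follows for all $\mathbf H$.

For the second assertion, $\boldsymbol\xi\mapsto|(\mathbf W-\mathbf W_*)\boldsymbol\xi|$ is 1-Lipschitz, with mean at most $\|\mathbf W-\mathbf W_*\|_F$. On the stated parameter set, $\mathbf W$ is $m^C$-Lipschitz in the parameters. Gaussian concentration on a net of polynomial size completes the proof. ∎

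### S3 Proof of Lemma 3.5

*Choice of $q$.* Take a continuous $\tilde g$ lying between $g_*$ and $e^{-u^2}$. Let it equal $g_*$ on $[2\delta,1/(2\delta)]$ and $e^{-u^2}$ outside $[\delta,1/\delta]$. Dominated convergence gives $e(\tilde g)\to0$ as $\delta\to0$.

In the variable $x=e^{-u^2}$, the function $(\tilde g-x)/\{x(1-x)\}$ is continuous on $[0,1]$. Approximate it uniformly by a polynomial $p$, and put $q=x+x(1-x)p(x)$. This $q$ has the required form. Since $x(1-x)$ belongs to $L^1(\mathcal N)\cap L^2(\mathcal N+\mathcal E_{\mathbf H_*})$, we obtain $\inf_qe(q)=0$.

*Spectral comparison.* Along a minimising Matérn sequence, $\mathbf H_m\to\mathbf H_*$. Put $\mathbf T=\sum_kb_ke^{-k\varepsilon^2\mathbf L}$, where $\mathbf L=\mathbf L_{\mathbf H_m}$. The sum of absolute diagonal entries is at most the trace norm, so

$$\varrho(\mathbf W_m-\mathbf T)\le\int|g_m-q|\,d\mathcal N_m+\int(g_m-q)^2\,d(\mathcal N_m+\mathcal E_m).$$

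By (3.6), the right side tends to $e(q)$ provided the complement of $[\delta,1/\delta]$ is negligible as $m\to\infty$ and then $\delta\to0$. This holds for each part:

- For $g_m^2\,d\mathcal N_m$ and $(1-g_m)^2d\mathcal E_m$, it was shown in Proposition 3.3(b).
- For $g_m\,d\mathcal N_m$, it follows from (3.2), because $g_m\le C(1+u)^{-d-1/2}$ eventually, by (2.2) and (3.5).
- For $q$, it follows from (3.2), $|q|\le Ce^{-u^2}$ and $|1-q|\le Cu^2$.

Likewise, $J^{-1}\|\mathbf T\|_F^2\to\int q^2d\mathcal N$. It remains to prove $\varrho(\mathbf T-\mathbf S_q)\to0$. We may treat each $t=k\varepsilon^2$ separately.

*Removing the boundary.* Let $\mathbf A=e^{-t\mathbf L}$, $\mathbf A^0=e^{-t\mathbf L^0}$ and $\mathbf A'=(p_t(i-j))_{i,j\in V}$, all for $\mathbf H_m$. Entrywise, $0\le\mathbf A^0\le\mathbf A$ and $\mathbf A^0\le\mathbf A'$.

By (3.3), (3.4) and $B=o(J)$, the traces of these three matrices differ by $o(J)$. The same facts at time $2t$, together with $\|\mathbf A'\|_F^2\le Np_{2t}(0)$, show that their squared Frobenius norms differ by $o(J)$. Since $(x-y)^2\le x^2-y^2$ for $0\le y\le x$, the first two terms of $\varrho(\mathbf A-\mathbf A')$ tend to zero.

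By the coupling, the columns of $\mathbf A-\mathbf A'$ indexed by the support of $\mathbf f$ have $\ell^1$ norm $O(t)$. The entries of $(\mathbf A-\mathbf A')\mathbf f$ are bounded. Hence $\|(\mathbf A-\mathbf A')\mathbf f\|^2=O(t)=o(\varepsilon)$.

*Changing the anisotropy.* Write $e^{-x}$ for the Fourier transform of $p_t$ under $\mathbf H_*$, and put $\delta_m=|\mathbf H_m-\mathbf H_*|$. For large $m$, the transform under $\mathbf H_m$ differs from it by at most

$$C\delta_m\,xe^{-x/2}\le C\delta_m\min(e^{-x/4},\,1-e^{-x}).$$

By Fourier inversion, Parseval's identity, (3.3) and Lemma 3.1, the difference between the two convolution matrices has $\varrho=O(\delta_m)$. Thus $\varrho(\mathbf T-\mathbf S_q)\to0$.

Finally, $\theta_*$ is itself minimising. Comparing both $\mathbf W_m$ and $\mathbf W_*$ with $\mathbf S_q$ and letting $e(q)\to0$ gives $\varrho(\mathbf W_m-\mathbf W_*)\to0$. ∎
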